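\documentclass{amsproc}

\usepackage{amsmath,amssymb}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\bL}{\mathbb L}
\newcommand{\G}{\Gamma}
\newcommand{\cG}{\mathcal G}
\newcommand{\cU}{\mathcal U}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\bu}{\bullet}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Aut}{Aut}

\renewcommand{\labelenumi}{(\roman{enumi})}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
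\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{convention}[theorem]{Convention}

\begin{document}

\title[Handlebody Groups as Stabilizers]{Handlebody Groups as Stabilizers of
Relative Weight Filtrations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\tableofcontents

\section{Introduction}

A recurring question about mapping class groups is how much three-dimensional
topology can be seen in their algebraic completions. Hain \cite{hain} showed
that handlebodies can be seen there, by means of the relative weight
filtrations of Hodge theory. The purpose of this note is to give short proofs
of his results on handlebodies.

Let $S$ be a closed oriented surface of genus $g$, decorated by a finite set $D$
of points and tangent vectors. Write $\G$ for its mapping class group, $\cG$ for
the relative completion of $\G$, and $\fg$ for the Lie algebra of $\cG$. Each
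system $\gamma$ of disjoint curves on $S$ gives a relative weight filtration
$M^\gamma_\bu$ of $\fg$. The main theorem of \cite{hain} (Corollary~9.3,
Theorem~10.3 and Corollary~10.6 there) concerns pants decompositions. It says
that $M^\gamma_\bu$ then depends only on the handlebody $U$ in which the curves
of $\gamma$ bound disks. It says further that, when $D$ is a single point or
tangent vector at $x$, this filtration $M^U_\bu$ determines $U$ and cuts out the
group $\Lambda_U$ of mapping classes that extend over $U$:
$$
\G\cap M^U_0\cG=\Lambda_U,\qquad
\G\cap M^U_{-2}\cG=\ker\{\Lambda_U\to\Aut\pi_1(U,x)\}.
$$
These results are quoted in \cite{habiro-massuyeau,dupont-hain}; we know of no
proof other than the original one.

That proof first joins pants decompositions by $A$-moves, using one-parameter
families of Morse functions on $U$. It then checks the inclusion
$\Lambda_U\subseteq M^U_0\cG$ on generators supplied by theorems of Luft and
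Nielsen. The check requires glueing lemmas for completed mapping class groups,
including equivariant ones, which rest on further Hodge or Galois theory.

Our observation is that no generators need to be checked. If $N$ is the
logarithm of the multitwist on $\gamma$, the definition of a relative weight
filtration already implies that
$$
M^\gamma_0\fg=\{X\in\fg : [N,X]\in M^\gamma_{-2}\fg\}.
$$
It follows that the group $M^\gamma_0\cG$ is the full stabilizer of
$M^\gamma_\bu$ (Section~\ref{sec:completion}). In Section~\ref{sec:cut} we
replace pants decompositions by cut systems, for which an outermost arc argument
shows that the filtration depends only on $U$. The group $\Lambda_U$ therefore
stabilizes the filtration, and so lies in $M^U_0\cG$. The proof is finished in
Section~\ref{sec:groups}. It uses no Morse theory, glueing lemmas, strictness or
splittings, and Luft's theorem enters only in the statement about $M_{-2}$. It
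also shows that $M^U_\bu$ determines $U$ and $\Lambda_U$ for every stable
$(S,D)$.

The existence of $M^\gamma_\bu$ is needed in order to state the theorem. As in
\cite{hain}, it is quoted rather than proved; Theorem~\ref{thm:existence} lists
what we use. We keep two of Hain's arguments, and give them in full: comparing
nested curve systems by means of uniqueness, and bounding $\G\cap M_0^U\cG$ from
above by its action on $\pi_1(S,x)$. The description of the stabilizer is a
relative of his result that $M^\gamma_0\fg$ is its own normalizer when $g\ge3$
\cite[Prop.~8.5]{hain}.

As an application, Hain proved that the mapping classes that extend over some
handlebody are not Zariski dense in the $m$th term of the lower central series
of the prounipotent radical of $\cG$. His range is $m\ge1$ for $g\ge7$, $m\ge2$
for $4\le g\le 6$, and $m\ge4$ for $g=3$. Jorgensen \cite{jorgensen}
independently obtained a parallel result for the Johnson filtration, also with
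exceptions when $g<7$. Both work in a single graded quotient. In
Section~\ref{sec:extension} we count dimensions in a deep nilpotent quotient
instead. This needs neither representation theory nor $M_\bu$, and it gives the
result for all $g\ge3$ and $m\ge1$.

\begin{convention}
Homology groups, Lie algebras and algebraic groups are defined over $\Q$ unless
we say otherwise. Filtrations of pro-vector spaces are by closed subspaces, and
linear algebra is applied to them through their finite dimensional quotients.
For a subgroup $\mathcal K$ of $\cG$, we write $\G\cap\mathcal K$ for its
inverse image in $\G$. The lower central series is denoted by $L^\bu$.
\end{convention}

\section{Relative Weight Filtrations}

Let $V$ be a finite dimensional vector space with an increasing filtration
$W_\bu$, and let $N$ be a nilpotent endomorphism of $V$ that preserves $W_\bu$.

\begin{definition}
\label{def:relative}
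A finite increasing filtration $M_\bu$ of $V$ is a {\em relative weight
filtration} of $N$ if
\begin{enumerate}
\item $NM_kV\subseteq M_{k-2}V$ for all $k$;
\item $N^r:\Gr^M_{m+r}\Gr^W_mV\to\Gr^M_{m-r}\Gr^W_mV$ is bijective for all $m$
and all $r\ge0$.
\end{enumerate}
\end{definition}

There is at most one such filtration \cite[(1.6.13)]{deligne}. Apart from
uniqueness, we need one standard property (cf.\
\cite{deligne,steenbrink-zucker}).

\begin{lemma}
\label{lem:inj}
Suppose that $N$ has a relative weight filtration $M_\bu$. If $v\in W_wV$ and
$Nv\in M_{w-2}V$, then $v\in M_wV$.
\end{lemma}

\begin{proof}
Let $j>w$. For each $m\le w$, the map $N^{j-m}$ is injective on
$\Gr^M_j\Gr^W_mV$, and hence so is $N$. A filtered map that is injective on
graded quotients is injective, so $N:\Gr^M_jW_wV\to\Gr^M_{j-2}W_wV$ is
injective. As $Nv\in M_{j-3}V$, we see that $v\in M_jV$ implies
$v\in M_{j-1}V$. Now use descending induction on $j$.
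\end{proof}

\section{Completions of Mapping Class Groups}
\label{sec:completion}

\subsection{The Two Filtrations}

Fix a closed oriented surface $S$ of genus $g$ and a finite set $D$ of points
and non-zero tangent vectors, located at distinct points of $S$. Let $S'$ be the
complement of these points. We assume that $(S,D)$ is {\em stable}, that is,
$\chi(S')<0$. Set $\G=\pi_0\mathrm{Diff}^+(S,D)$ and $H=H_1(S)$. The relative
completion of $\G$ is the universal extension
$$
1\to\cU\to\cG\to\Sp(H)\to1
$$
with prounipotent kernel to which the action of $\G$ on $H$ lifts. The Lie
algebras of $\cG$ and $\cU$ are $\fg$ and $\fu$.

Choose a base point $x\in S$ at which an element of $D$ is located. If $D$ is
empty, take any point off the curves under discussion. Let $\fp$ be the Lie
algebra of the unipotent completion of $\pi_1(S,x)$. The group $\cG$ acts on
$\fp$. When $D$ is empty this is only an outer action, but it still makes sense
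to speak of the stabilizer of a closed ideal of $\fp$.

By \cite{hain:torelli}, $\fg$ has a $\cG$-stable weight filtration $W_\bu$,
compatible with the bracket, with $W_0\fg=\fg$ and $W_{-1}\fg=\fu$. The twist on
a small circle around a tangent vector of $D$ is central, and its logarithm lies
in $W_{-2}\fg$. The weight filtration of $\fp$ is $W_{-n}\fp=L^n\fp$. The graded
quotients of both filtrations are products of finite dimensional
$\Sp(H)$-modules.

A {\em curve system} is a set $\gamma$ of disjoint, pairwise non-isotopic simple
closed curves in $S'$, none of which bounds a disk or a once-punctured disk. The
Dehn twist on a curve $c$ acts unipotently on $H$, so its image in $\cG$ has a
logarithm $N_c\in\fg$. Set $N_\gamma=\sum_{c\in\gamma}N_c$.

The following is part of the existence theorem of Hain--Matsumoto and
Hain--Pearlstein--Terasoma, which is quoted as Theorem~8.3 in \cite{hain}. See
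also \cite[\S5]{hain:db} and \cite{dupont-hain}.

\begin{theorem}
\label{thm:existence}
For every curve system $\gamma$, the actions of $N_\gamma$ on $(\fg,W_\bu)$ and
$(\fp,W_\bu)$ have relative weight filtrations $M^\gamma_\bu$. They are
compatible with the two brackets, and each element of $M^\gamma_k\fg$ acts on
$\fp$ by a derivation that maps $M^\gamma_j\fp$ into $M^\gamma_{j+k}\fp$ for all
$j$. (When $D$ is empty, it is represented by such a derivation.) For each
$c\in\gamma$ one has $N_c\in M^\gamma_{-2}\fg$.
\end{theorem}

If $\phi\in\G$, then $\Ad(\phi)$ preserves $W_\bu$ and takes $N_\gamma$ to
$N_{\phi(\gamma)}$. By uniqueness,
\begin{equation}
\label{eqn:equivariance}
\Ad(\phi)M^\gamma_\bu=M^{\phi(\gamma)}_\bu.
\end{equation}

The induced filtration of $\Gr^W_\bu$ is easy to describe in the case that
concerns us.

\begin{lemma}
\label{lem:graded}
Suppose that the curves of $\gamma$ span a Lagrangian subspace $B$ of $H$. Let
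$A$ be a Lagrangian complement, and let $\xi\in\fsp(H)$ act as $1$ on $A$ and as
$-1$ on $B$. For $V=\fg$ or $\fp$, the subspace $M^\gamma_k\Gr^W_mV$ is the part
of $\Gr^W_mV$ where $\xi$ has eigenvalues $\le k-m$.
\end{lemma}

\begin{proof}
The element $N_\gamma$ acts on $\Gr^W_mV$ through its image
$N:h\mapsto\sum_{c\in\gamma}\langle c,h\rangle c$ in $\fsp(H)$. This kills $B$.
It maps $A$ isomorphically onto $B$, because
$\langle Na,a\rangle=\sum\langle c,a\rangle^2>0$ for non-zero $a\in A$. Extend
the inverse $B\to A$ by zero on $A$ to get $N^+\in\fsp(H)$. Then $(N^+,\xi,N)$
is an $\fsl_2$-triple. The filtration by eigenvalues of $\xi$ therefore
satisfies Definition~\ref{def:relative} on $\Gr^W_mV$, and uniqueness applies.
\end{proof}

\subsection{The Stabilizer}

For $k<0$, let $M^\gamma_k\cG$ be the prounipotent group $\exp M^\gamma_k\fg$.
The group $M^\gamma_0\cG$ of \cite{hain} is a closed subgroup of $\cG$ with Lie
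algebra $M^\gamma_0\fg$. This property determines it.

\begin{proposition}
\label{prop:stabilizer}
There is exactly one closed subgroup $M^\gamma_0\cG$ of $\cG$ with Lie algebra
$M^\gamma_0\fg$. It is connected, and it is the stabilizer of the filtration
$M^\gamma_\bu$ of $\fg$.
\end{proposition}

\begin{proof}
The Lie algebra of the stabilizer consists of the $X\in\fg$ for which $\ad X$
preserves $M^\gamma_\bu$. It contains $M^\gamma_0\fg$. Conversely, since
$N_\gamma\in M^\gamma_{-2}\fg$, every such $X$ satisfies
$[N_\gamma,X]\in M^\gamma_{-2}\fg$. Lemma~\ref{lem:inj} with $w=0$ gives
$X\in M^\gamma_0\fg$.

Now take any closed subgroup with Lie algebra $M^\gamma_0\fg$. Its image in
$\Sp(H)$ has Lie algebra $M^\gamma_0\fsp(H)$, the non-positive part of the
grading defined by an $\fsl_2$-triple. The image is thus parabolic, and so
connected. The kernel is a closed subgroup of $\cU$, and is also connected.
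Hence the subgroup is connected, and is determined by its Lie algebra.
\end{proof}

\section{Cut Systems and Handlebodies}
\label{sec:cut}

Two handlebodies with boundary $S$ are identified if the identity of $S$ extends
to a diffeomorphism between them. A {\em meridian} of a handlebody $U$ is a
simple closed curve in $S'$ that bounds a disk in $U$. A {\em cut system} is a
set of $g$ disjoint simple closed curves in $S'$ with connected complement or,
equivalently, with linearly independent classes in $H_1(S;\Z/2)$.

Each cut system $\sigma$ consists of meridians of exactly one handlebody $U$,
and we then call it a cut system of $U$. Cutting $U$ along the corresponding
disks leaves a ball, so every simple closed curve in $S'$ disjoint from $\sigma$
is a meridian. Conversely, every meridian is disjoint from some cut system of
$U$, since cutting along a disk leaves one or two handlebodies. A curve system
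with planar complementary components contains a cut system: delete the curves
that correspond to a spanning tree of the dual graph. In particular, a pants
decomposition determines a handlebody. By the classification of surfaces, $\G$
acts transitively on cut systems, and hence on handlebodies.

The next lemma and its proof by disk surgery are classical.

\begin{lemma}
\label{lem:surgery}
Any two cut systems $\sigma,\sigma'$ of $U$ are joined by a sequence of cut
systems of $U$ in which consecutive terms are disjoint.
\end{lemma}

\begin{proof}
Let $\Delta$ and $\Delta'$ be unions of disjoint disks bounded by $\sigma$ and
$\sigma'$, in general position. Since $U$ is irreducible, we may remove the
closed components of $\Delta\cap\Delta'$. We use induction on the number of arcs
that remain. If there are none, $\sigma$ and $\sigma'$ are disjoint.

Otherwise, an arc $\alpha$ that is outermost in $\Delta'$ cuts off a disk
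$E\subset\Delta'$ with $E\cap\Delta=\alpha$. The arc divides a component
$\Delta_0$ of $\Delta$ into two disks $E_1$ and $E_2$. A small push turns
$E\cup E_1$ and $E\cup E_2$ into disks $\Delta_1$ and $\Delta_2$ that miss
$\Delta$ and $D$. Each meets $\Delta'$ in fewer arcs than $\Delta_0$ does, and
in no circles. In $H_1(S;\Z/2)$ we have
$[\partial\Delta_0]=[\partial\Delta_1]+[\partial\Delta_2]$. So one of
$\partial\Delta_1,\partial\Delta_2$ is independent of the other $g-1$ curves of
$\sigma$. Substituting it for $\partial\Delta_0$ gives a cut system of $U$ that
can be isotoped off $\sigma$, and to which the inductive hypothesis applies.
\end{proof}

\begin{proposition}
\label{prop:independence}
All curve systems that contain a cut system of $U$ define the same filtration of
$\fg$. In particular, so do all pants decompositions that determine $U$.
\end{proposition}

\begin{proof}
Suppose that $\gamma$ contains the cut system $\sigma$ of $U$. Both span the
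Lagrangian $\ker\{H\to H_1(U)\}$. By Lemma~\ref{lem:graded}, $M^\gamma_\bu$ and
$M^\sigma_\bu$ agree on $\Gr^W_\bu\fg$, so $M^\gamma_\bu$ satisfies condition
(ii) of Definition~\ref{def:relative} for $\ad N_\sigma$. It satisfies condition
(i) because $N_\sigma\in M^\gamma_{-2}\fg$. By uniqueness,
$M^\gamma_\bu=M^\sigma_\bu$.

Two disjoint cut systems lie, up to isotopy, in a common curve system, and so
define the same filtration. Lemma~\ref{lem:surgery} completes the proof.
\end{proof}

We denote this filtration by $M^U_\bu$. The same proof applies to the relative
weight filtrations of the coordinate ring of $\cG$ and of the completed
fundamental group of $S'$ considered in \cite[Cor.~9.3]{hain}, once the base
point has been added to $D$ in the second case. It uses only that the graded
quotients of $W_\bu$ are $\Sp(H)$-modules and that $N_c$ lowers $M^\gamma_\bu$
by $2$ for $c\in\gamma$.

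Let $\ff$ be the Lie algebra of the unipotent completion of the free group
$\pi_1(U,x)$, and let $\fk$ be the kernel of the surjection $q:\fp\to\ff$.

\begin{lemma}
\label{lem:kernel}
If $\sigma$ is a cut system of $U$, then $M^\sigma_0\fp=\fp$ and
$M^\sigma_{-1}\fp=\fk$.
\end{lemma}

\begin{proof}
In the notation of Lemma~\ref{lem:graded}, $\Gr^W_{-n}\fp$ is spanned by Lie
monomials of length $n$ in elements of $A$ and $B$. A monomial with $r$ letters
from $B$ has $\xi$-eigenvalue $n-2r$. Thus $M^\sigma_0\fp=\fp$, so that
$M^\sigma_{-1}\fp$ is an ideal, and $\Gr^W_\bu M^\sigma_{-1}\fp$ is the ideal
generated by $B$.

The complement of $\sigma$ is connected, so it contains loops
$\mu_1,\dots,\mu_g$ based at $x$ that are freely homotopic to the curves of
$\sigma$. They normally generate the kernel of $\pi_1(S,x)\to\pi_1(U,x)$, so
their logarithms generate $\fk$ as a closed ideal. The twists on $\sigma$ fix
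these loops, which gives $N_\sigma\log\mu_i=0$. Lemma~\ref{lem:inj} with $w=-1$
now shows that $\fk\subseteq M^\sigma_{-1}\fp$. Since $\Gr^W_\bu\fk$ is an ideal
containing $B$, this inclusion is an equality on $\Gr^W_\bu$, and hence an
equality.
\end{proof}

\section{Handlebody Groups}
\label{sec:groups}

The handlebody group $\Lambda_U$ is the stabilizer of $U$ in $\G$. For the last
part of the theorem below we need Luft's theorem \cite{luft}: when $\#D=1$, the
kernel of $\Lambda_U\to\Aut\pi_1(U,x)$ is generated by Dehn twists on
meridians.\footnote{It is stated in this form for a tangent vector in
\cite{habiro-massuyeau,pitsch}. The case of a point follows by forgetting the
vector.}

\begin{theorem}
\label{thm:main}
Suppose that $(S,D)$ is stable and that $U$ and $U'$ are handlebodies with
boundary $S$. Then
\begin{enumerate}
\item $\G\cap M^U_0\cG=\Lambda_U$;
\item the filtrations $M^U_\bu$ and $M^{U'}_\bu$ of $\fg$ are equal if and only
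if $U=U'$;
\item if $\#D=1$, then
$\G\cap M^U_{-2}\cG=\ker\{\Lambda_U\to\Aut\pi_1(U,x)\}$.
\end{enumerate}
\end{theorem}

\begin{proof}
By (\ref{eqn:equivariance}) and Propositions~\ref{prop:stabilizer} and
\ref{prop:independence},
\begin{equation}
\label{eqn:stabilizer}
\G\cap M^U_0\cG=\{\phi\in\G : M^{\phi(U)}_\bu=M^U_\bu\}.
\end{equation}
This group plainly contains $\Lambda_U$.

For the reverse inclusion, fix a cut system $\sigma$ of $U$. By
Lemma~\ref{lem:kernel}, $M^U_0\fg$ preserves $\fk$. So does the connected group
$M^U_0\cG$. A free group injects into its unipotent completion, so
$$
\ker\{\pi_1(S,x)\to\pi_1(U,x)\}=\{\mu\in\pi_1(S,x):\log\mu\in\fk\}.
$$
Every $\phi\in\G\cap M^U_0\cG$ therefore preserves this kernel. As in Griffiths'
criterion \cite{griffiths}, it follows that $\phi\in\Lambda_U$: the curves of
$\phi(\sigma)$ are meridians of $U$ by Dehn's lemma, so $\phi(\sigma)$ is a cut
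system of both $U$ and $\phi(U)$. This proves (i).

For (ii), write $U'=\phi(U)$ and compare (i) with (\ref{eqn:stabilizer}).

It remains to prove (iii). By Lemma~\ref{lem:kernel}, $M^U_{-2}\fg$ maps $\fp$
into $\fk$. So $\G\cap M^U_{-2}\cG$, which lies in $\Lambda_U$ by (i), acts
trivially on $\ff$, and hence on $\pi_1(U,x)$. For the converse it suffices, by
Luft's theorem, to show that $N_c\in M^U_{-2}\fg$ for every meridian $c$. If $c$
bounds a disk or a once-punctured disk in $S'$, then $N_c$ is a central element
of $W_{-2}\fg$, possibly zero, and Lemma~\ref{lem:inj} applies with $w=-2$.
Otherwise $c$ belongs to a curve system that contains a cut system of $U$, and
Theorem~\ref{thm:existence} applies.
\end{proof}

\begin{remark}
Part (iii) identifies $\G\cap\cU\cap M^U_{-2}\cG$ with the group of elements of
$\Lambda_U$ that act trivially on both $H$ and $\pi_1(U,x)$. Pitsch
\cite{pitsch} proved that, for $g\ge3$, this group is generated by opposite
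twists on bounding pairs of meridians. That is the remaining assertion of
\cite[Thm.~10.3]{hain}, which is quoted from Pitsch there as well. The condition
on $g$ is needed. In genus $2$, all bounding pair maps become trivial when $D$
is forgotten, while the twist on a meridian that separates the two handles does
not.
\end{remark}

We did not use $A$-moves, but the statement about them in \cite{hain} follows at
once. (For closed surfaces, compare Luo \cite{luo}.) An $A$-move removes from a
pants decomposition a curve adjacent to two different pairs of pants, and
inserts a curve that meets it twice in the resulting four-holed sphere. We use
the theorem of Hatcher and Thurston that any two pants decompositions of a
{\em planar} surface are joined by $A$-moves \cite{hatcher-thurston,hls}.

\begin{corollary}
The following conditions on pants decompositions $\gamma$ and $\gamma'$ of a
stable surface $(S,D)$ are equivalent:
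\begin{enumerate}
\item they are joined by $A$-moves;
\item they determine the same handlebody;
\item $M^\gamma_\bu\fg=M^{\gamma'}_\bu\fg$.
\end{enumerate}
\end{corollary}

\begin{proof}
The last two are equivalent by Proposition~\ref{prop:independence} and
Theorem~\ref{thm:main}. The curves left alone by an $A$-move have planar
complementary components, and so contain a cut system. Thus (i) implies (ii).

By the planar case, the pants decompositions that contain a given cut system
$\sigma$ lie in a single class $[\sigma]$ under $A$-moves. Disjoint cut systems
lie in a common pants decomposition, so they give the same class. By
Lemma~\ref{lem:surgery}, $[\sigma]$ depends only on the handlebody of $\sigma$.
Thus (ii) implies (i).
\end{proof}

\section{Mapping Classes that Extend to No Handlebody}
\label{sec:extension}

In this section $g\ge3$. Relative weight filtrations play no role here. We use
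the following facts from \cite{hain:torelli}: the Torelli group $T\subset\G$ is
Zariski dense in $\cU$, and for each $m\ge1$ the group $W_{-m}\cG$ equals
$L^m\cU$ and has finite codimension in $\cG$.

Fix a handlebody $U$. The mapping classes that extend over some handlebody form
the set $C=\bigcup_{\phi\in\G}\phi\Lambda_U\phi^{-1}$. Let $X_m$ be the Zariski
closure in $\cG$ of the part of the image of $C$ that lies in $W_{-m}\cG$. The
next result contains \cite[Thm.~11.1]{hain}.

\begin{theorem}
\label{thm:extension}
If $g\ge3$ and $m\ge1$, then $X_m$ is a proper subvariety of $W_{-m}\cG$. In
fact, the codimension of its image in $W_{-m}\cG/W_{-n-1}\cG$ tends to infinity
with $n$.
\end{theorem}

Let $\cQ\subseteq\cG$ be the stabilizer of $\fk$. It contains the image of
$\Lambda_U$. Set $G_n=\cG/W_{-n-1}\cG$, and let $Q_n$, $R_n$ and $Z_n$ be the
images in $G_n$ of $\cQ$, $\cU$ and $W_{-n}\cG$. Let $r_n$ be the dimension of
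the degree $n+1$ part of the free Lie algebra on two generators. Note that
$r_n\to\infty$.

The map $\beta$ used below is a component of the Lagrangian Johnson homomorphism
of Levine \cite{levine}; the same obstruction appears in \cite{jorgensen}. The
calculation is an infinitesimal analogue of Levine's use of pure braids.

\begin{lemma}
\label{lem:growth}
For all $n\ge1$, we have $\dim Z_n/(Z_n\cap Q_n)\ge r_n$.
\end{lemma}

\begin{proof}
Choose a symplectic basis $a_i,b_i$ of $H$ in which $b_i$ is the class of the
loop $\mu_i$ from the proof of Lemma~\ref{lem:kernel}. The graded Lie algebra of
$\ff$ is the free Lie algebra $\bL(a_1,\dots,a_g)$. The graded map induced by
$q$, which we also call $q$, is the quotient by the ideal generated by the
$b_i$.

For $X\in\fg$ consider $q(X\log\mu_1)\in\ff$. This vanishes when $X$ preserves
$\fk$. In particular, it is unaffected by inner derivations, and so is defined
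even when $D$ is empty. Elements of $L^n\fu$ are represented by derivations that
raise the lower central series of $\fp$ by $n$. We thus obtain linear maps
$$
\beta:\Gr^W_{-n}\fg\to\bL_{n+1}(a_1,\dots,a_g)
$$
that vanish on the Lie algebra of $Z_n\cap Q_n$. If an element induces the
derivation $\delta$ of $\Gr^W_\bu\fp$, its image is $q\delta(b_1)$, which we
write as $\beta(\delta)$.

By Johnson's computation of the image of his homomorphism \cite{johnson}, for
all $u,v,w\in H$ the derivation
$$
\delta_{u,v,w}:h\mapsto
\langle h,u\rangle[v,w]+\langle h,v\rangle[w,u]+\langle h,w\rangle[u,v]
\qquad(h\in H)
$$
is induced by an element of $\Gr^W_{-1}\fg$. We have
$\beta(\delta_{a_1,a_3,a_2})=[a_2,a_3]$. For $j=2,3$, the derivation
$\delta_j=\delta_{a_1,b_1,a_j}$ is given by
$$
a_1\mapsto[a_j,a_1],\qquad b_1\mapsto[a_j,b_1],\qquad b_j\mapsto-[a_1,b_1],
$$
and kills the other basis vectors. It descends to a derivation $\bar\delta_j$ of
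$\bL(a_1,\dots,a_g)$ that vanishes on $\bL(a_2,a_3)$. So if $y=\beta(\delta)$
lies in $\bL(a_2,a_3)$, then
$$
\beta([\delta,\delta_j])=q\delta([a_j,b_1])-\bar\delta_j(y)=[a_j,y].
$$
By induction on $n$, the image of $\beta$ contains $\bL_{n+1}(a_2,a_3)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:extension}]
Let $n\ge m$ and $Y=Q_n\cap R_n$. The image of $X_m$ in $G_n$ lies in the
closure $F_n$ of the image of
$$
G_n\times Y\to G_n,\qquad (h,y)\mapsto hyh^{-1}.
$$
Since $Z_n$ is central in $R_n$, the group $Q_nZ_n$ normalizes $Y$. It acts
freely on $G_n\times Y$ by $s\cdot(h,y)=(hs^{-1},sys^{-1})$, and the map above
is constant on orbits. By Lemma~\ref{lem:growth},
$\dim Q_nZ_n\ge\dim Q_n+r_n$. Therefore
$$
\dim F_n\le\dim G_n+\dim Y-\dim Q_nZ_n\le\dim G_n-r_n.
$$
The image of $X_m$ thus has codimension at least $r_n-\dim(\cG/W_{-m}\cG)$ in
the image of $W_{-m}\cG$. This tends to infinity with $n$.
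\end{proof}

The same count removes the exceptions in genus $3$ to $6$ from the main theorem
of \cite{jorgensen}.

\begin{corollary}
If $g\ge3$ and $m\ge1$, then $L^mT$ contains an element that acts non-trivially
on $\pi_1(S,x)/L^{m+2}$, even up to inner automorphisms, and no non-zero power
of which extends over any handlebody.
\end{corollary}

\begin{proof}
Choose $n$ so large that $F_n$ does not contain the image of $W_{-m}\cG$. The
group $L^mT$ is Zariski dense in the irreducible variety $W_{-m}\cG$. It
therefore contains an element $\phi$ whose image in $G_n$ is not in $F_n$, and
whose class in $\Gr^W_{-m}\fg$ is not killed by $\beta$. The second condition
gives the non-trivial action. If $\phi^k\in C$ with $k\ne0$, then the image of
$\phi^k$ lies in a conjugate of $Y$. Closed subgroups of the unipotent group
$R_n$ are closed under extraction of roots, so the image of $\phi$ lies in the
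same conjugate. This contradicts the choice of $\phi$.
\end{proof}

\end{document}
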